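\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{corollary}{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_{>0}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\mL}{\mathsf{L}}

\title{Squaring the half-plane and the quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In~\cite{henle} Henle and Henle tiled the plane with exactly one square of each positive integer side, and asked whether this can be done for the half-plane and for the quadrant. We prove that both are possible. The same holds for every non-empty set of positive integers that contains all sufficiently large multiples of each of its elements.
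\end{abstract}

\section{Introduction}
\label{sec:intro}

The systematic study of tilings by unequal squares goes back to the papers of Sprague~\cite{sprague} and of Brooks, Smith, Stone and Tutte~\cite{bsst} from 1940. A \emph{squaring} of a region of the plane is a locally finite tiling of it by squares with horizontal and vertical sides. The side lengths of these squares are its \emph{sizes}. A squaring of several regions consists of a squaring of each of them, and it is \emph{perfect} if no two of its squares, in the same region or not, have the same size. We say that a set $S\subseteq\N=\{1,2,\dotsc\}$ \emph{squares} a region, or several regions, if there is a perfect squaring whose set of sizes is exactly $S$.

It is easy to find some set that squares the quadrant. Take the classical perfect squaring of the $32\times33$ rectangle, and attach squares of sizes $33,65,98,163,\dotsc$ alternately on the right and on top. Of course, this leaves out almost all integers. In 1975 Golomb~\cite{golomb} asked whether the whole of $\N$ squares the plane. This \emph{heterogeneous tiling conjecture} was proved in 2008 by Henle and Henle~\cite{henle}. They showed that a perfectly squared L-shaped region can be completed to a perfectly squared rectangle. Hence one can attach a missing square to a rectangle, restore the rectangular shape, and repeat.

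This completion adds squares on all sides of the figure, so it cannot be carried out next to a boundary line. Henle and Henle left the following open.

\begin{question} \label{q:main}
Does $\N$ square the half-plane? Does $\N$ square the quadrant?
\end{question}

More has since been learnt about the plane. Berkoff, Henle, McDonough and Wesolowski~\cite{berkoff} showed that a set with exactly two odd elements cannot square it. Henle and Henle~\cite{henle2} proved that neither the odd numbers nor the primes do, whereas $\N$ squares several planes at once. As for bounded regions, Morikawa is reported in~\cite{mathworld} to have found in 2026 a very large $n$ for which $\{1,\dotsc,n\}$ squares a rectangle. Such rectangles do not by themselves answer Question~\ref{q:main}. They need not be nested, and there is no compactness argument to fall back on, since the square in the corner may be arbitrarily large and a given size may lie arbitrarily far from it.

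We answer both parts of Question~\ref{q:main}, for a much wider class of sets.

\begin{theorem} \label{thm:main}
Let $S\subseteq\N$ be a non-empty set such that, for every $n\in S$, all but finitely many multiples of $n$ belong to $S$. Then for every $d\in\N$ the set $S$ squares $d$ quadrants.
\end{theorem}

\begin{corollary}
The quadrant, the half-plane and the three-quarter plane can each be tiled with exactly one square of every positive integer side.
\end{corollary}

Theorem~\ref{thm:main} also applies to every cofinite set, and to every non-empty set closed under taking multiples, such as the composite numbers. The case $S=\N$, $d=4$ gives a solution of Golomb's problem in which no square crosses a coordinate axis.

In Section~\ref{sec:repeats} we collect some tools for removing repeated sizes. In Section~\ref{sec:small} we place a unit square inside a rectangle whose other squares are all large and whose sides are divisible by a prescribed number. We then show that four scaled copies of any rectangle fit into a square so that the remaining pieces have fixed shapes. This allows us to prepare each missing size away from the boundary, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}. Section~\ref{sec:remarks} contains some open problems.

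\section{Removing repeated sizes}
\label{sec:repeats}

For sets of positive reals we write $XY=\{xy:x\in X,\ y\in Y\}$ and $xY=\{x\}Y$. An $x\times y$ rectangle has width $x$ and height $y$. A squaring \emph{avoids} a set $Z$ if none of its sizes lies in $Z$.

We need one result from the literature. It is due to Sprague~\cite{sprague} and to Brooks, Smith, Stone and Tutte~\cite{bsst}; the rationality of the sizes is Dehn's theorem~\cite{dehn}.

\begin{lemma} \label{lem:sprague}
For every $\rho\in\Qp$ the $1\times\rho$ rectangle has infinitely many perfect squarings, no two of which have a size in common. All their sizes are rational.
\end{lemma}

We shall use it in the following form. It is important that $\Gamma$ is chosen before the widths $x_i$ and the forbidden set $Z$.

\begin{lemma} \label{lem:blocks}
Given $\rho_1,\dotsc,\rho_k\in\Qp$ and an integer $C\ge0$, there is a finite set $\Gamma\subset\Qp$ with the following property. If $x_1,\dotsc,x_k>0$ and $|Z\cap x_i\Gamma|\le C$ for every $i$, then the $k$ rectangles $x_i\times\rho_ix_i$ have a perfect squaring that avoids $Z$, in which the sizes in the $i$-th rectangle belong to $x_i\Gamma$.
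\end{lemma}

\begin{proof}
For $i=1,\dotsc,k$ in turn, take $C+|\Gamma_1|+\dotsb+|\Gamma_{i-1}|+1$ of the squarings of the $1\times\rho_i$ rectangle given by Lemma~\ref{lem:sprague}, and let $\Gamma_i$ be the set of all their sizes. Put $\Gamma=\bigcup_i\Gamma_i$.

Now square the given rectangles in order. At the $i$-th one, at most $C+|\Gamma_1|+\dotsb+|\Gamma_{i-1}|$ elements of $x_i\Gamma_i$ lie in $Z$ or have been used. Each of them occurs in only one of our squarings scaled by $x_i$, so one of these squarings is still available.
\end{proof}

Let $F_0=0$, $F_1=F_2=1$, $F_3=2,\dotsc$ be the Fibonacci numbers, and put $\F=\{F_j:j\ge1\}$. The Fibonacci sequence is purely periodic modulo any positive integer, so every positive integer divides infinitely many $F_j$.

\begin{lemma} \label{lem:fib}
Let $\Gamma,\Delta\subset\Qp$ be finite and let $s>0$.
\begin{enumerate}
\item[(a)] Only finitely many pairs of distinct $i,j\ge1$ satisfy $F_i/F_j\in\Gamma$.
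\item[(b)] For all sufficiently large real $x$ we have $|s\F\Delta\cap x\Gamma|\le|\Delta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F_i/F_j\in\Gamma$, then $|i-j|$ is bounded. For fixed $k\ne0$ the ratio $F_{j+k}/F_j$ tends to the irrational number $\bigl((1+\sqrt5)/2\bigr)^k$. This proves~(a).

If the inequality in (b) fails, then $x\Gamma$ contains $sF_i\delta$ and $sF_j\delta$ for some $\delta\in\Delta$ and $i\ne j$. So $F_i/F_j$ is a quotient of two elements of $\Gamma$. By (a) this bounds $i$ and $j$, and hence $x$.
\end{proof}

The next lemma enlarges a square by a Fibonacci factor while keeping it in the corner. The set $\Delta$ does not depend on this factor. So a fixed amount of divisibility in the old side will let us make the new side divisible by any number we wish.

\begin{lemma} \label{lem:inflate}
Given $d,C\in\N$, there is a finite set $\Delta=\Delta(d,C)\subset\Qp$ with the following property. Suppose that $s>0$ and $|Z\cap sF_j\Delta|\le C$ for all $j\ge1$. Then, for all sufficiently large $m$, there is a perfect squaring of $d$ copies of the region $[0,sF_m]^2\setminus[0,s)^2$ that avoids $Z$ and has all its sizes in $\bigcup_{1\le j<m}sF_j\Delta$.
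\end{lemma}

\begin{proof}
By scaling we may assume that $s=1$. Let $\Gamma$ be given by Lemma~\ref{lem:blocks} for $3d$ squares and the constant $C$. By Lemma~\ref{lem:fib}(a) there is $J\ge2$ such that the sets $F_j\Gamma$ with $j\ge J$ are pairwise disjoint. The set $E=\F\Gamma\cap(0,1]$ is finite. Let $\Gamma'$ be given by Lemma~\ref{lem:blocks} for $d(2F_JF_{J-1}-1)$ squares and the constant $C+|E|$, and put $\Delta=\Gamma\cup\Gamma'$.

Let $m\ge J+2$. Cut $[0,F_m]^2$ into two squares, of sizes $F_{m-1}$ and $F_{m-2}$, and two rectangles with sides $F_{m-1}$ and $F_{m-2}$, one of which contains the origin. From each rectangle cut off squares of sizes $F_{m-2},F_{m-3},\dotsc,F_J$ in turn, always at the top or at the right. Two rectangles with sides $F_J$ and $F_{J-1}$ remain. Cut them into unit squares and discard the one at the origin. Altogether, our $d$ regions are now divided into $d(2F_JF_{J-1}-1)$ unit squares and, for each $j$ with $J\le j<m$, at most $3d$ squares of size $F_j$.

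For each such $j$, Lemma~\ref{lem:blocks} gives a perfect squaring of the latter squares with sizes in $F_j\Gamma\setminus Z$. Different values of $j$ yield different sizes. Finally, the unit squares have a perfect squaring with sizes in $\Gamma'\setminus(Z\cup E)$. These sizes are at most $1$ and not in $E$, so they have not been used before.
\end{proof}

\section{Rectangles with one small square}
\label{sec:small}

The lemmas above produce integer sizes only in regions whose dimensions are highly divisible. Our next task is to fit an arbitrary size into such a region. Call a set of positive reals \emph{$\Gamma$-free} if no two distinct elements of it have their quotient in $\Gamma$.

\begin{theorem} \label{thm:unit}
Let $M,B\in\N$ and let $\Gamma\subset\Qp$ be finite. There is a rectangle with both sides divisible by $M$ that is squared by a $\Gamma$-free set $Q\subset\N$, where $1\in Q$ and all other elements of $Q$ exceed $B$.
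\end{theorem}

The idea of growing an L-shaped region until it can be closed up to a rectangle is due to Henle and Henle~\cite{henle}. What we add is control over the residues of the sides and over the quotients of the sizes.

\begin{proof}
An \emph{ell} with \emph{step} $e$ and \emph{state} $(w,p,q)$ is the union of a $(w+e)\times p$ rectangle and a $w\times q$ rectangle standing on it, with their left sides aligned. There are three moves that add a square to an ell and preserve its step:
\[
\begin{array}{lll}
\mD: & \text{add a square of size $w+e$ below,} & (w,p,q)\mapsto(w,\,p+w+e,\,q);\\
\mU: & \text{add a square of size $w$ on top,} & (w,p,q)\mapsto(w,\,p,\,q+w);\\
\mL: & \text{add a square of size $p+q$ on the left,} & (w,p,q)\mapsto(w+p+q,\,p,\,q).
\end{array}
\]
Words in the moves are read from left to right. We call $\mD\mL$, $\mU\mL$ and $\mD\mU\mL$ \emph{rounds}. Note that $\mD\mU\mL$ decreases $q-p$ by $e$. If $q-p=e$, we can \emph{close} the ell by adding squares of sizes $p$ and $q$ on the right of its lower and upper part, respectively. The result is a $(w+q)\times(p+q)$ rectangle.

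\medskip
\textbf{Step 1.} \emph{A rectangle with both sides congruent to $1$ modulo $2M$.} Take $e=1$. Each move permutes the states modulo any given integer. Let $K$ be a common multiple of $2M$ and of the order of $\mD\mU\mL$ as a permutation of $(\Z/2M\Z)^3$.

The permutations of $(\Z/K\Z)^3$ induced by sequences of rounds form a submonoid of a finite group, and hence a subgroup. This subgroup contains $\mD=(\mD\mU\mL)(\mU\mL)^{-1}$, and therefore also $\mL$ and $\mU$. Since
\[
(0,1,-1)\xrightarrow{\mD}(0,2,-1)\xrightarrow{\mL}(1,2,-1)\xrightarrow{\mU\mU}(1,2,1)
\xrightarrow{\mD^{-1}}(1,0,1)\xrightarrow{\mL^{-1}}(0,0,1),
\]
some sequence of rounds $W$ takes $(0,1,-1)$ to $(0,0,1)$ modulo $K$.

Put $\ell=(K^3)!$, so that the $\ell$-th power of any round acts trivially modulo $K$, and let $N$ be a large multiple of $\ell$. Start with a square of size $N$ and a unit square to the right of it, with their bases aligned. They form an ell with step $1$ and state $(N,1,N-1)\equiv(0,1,-1)\pmod K$. Apply $(\mD\mL)^N$, then $W$, and then $(\mU\mL)^\ell$ as many times as needed to reach $q>p$. The state is now congruent to $(0,0,1)$ modulo $K$, so $q-p-1$ is a non-negative multiple of $K$. Apply $\mD\mU\mL$ exactly $q-p-1$ times. By the choice of $K$ the state is still congruent to $(0,0,1)$ modulo $2M$, and now $q-p=1$.

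Closing the ell gives an $x\times y$ rectangle with $x\equiv y\equiv1\pmod{2M}$. The last move before closing was $\mL$, so $x>y+2$.

\medskip
\textbf{Step 2.} \emph{A rectangle with both sides divisible by $M$.} Put a square of size $x-2$ on top of this rectangle, aligned on the left. We obtain an ell with step $2$ and state $(w,p,q)=(x-2,y,x-2)$. Here $q-p$ is positive and even, and
\begin{equation} \label{eq:cong}
w\equiv-1\pmod M,\qquad p+q\equiv0\pmod{2M}.
\end{equation}
The move $\mL$ preserves~\eqref{eq:cong}. So does $\mD\mU$, which increases $p+q$ by $2(w+1)$. Apply $\mL$ once, then apply $\mD\mU\mL$ until $q-p=2$, and close the ell. At that moment $q=(p+q)/2+1\equiv1\pmod M$. Hence the sides $w+q$ and $p+q$ of the final rectangle are divisible by $M$.

\medskip
\textbf{Step 3.} \emph{The quotients of the sizes.} All sizes are integers, and all except that of the unit square are at least $N$. We may assume that $\Gamma$ contains $1$ and is closed under inversion. It remains to show that, for $N$ large, no two different squares have sizes with quotient in $\Gamma$. This is clear if one of them is the unit square.

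Group the other squares into \emph{batches}, in the order in which they were added. The initial square of size $N$ is the first batch. Each round gives two batches: first the one or two squares added by $\mD$ and $\mU$, and then the square added by $\mL$. The square of size $x-2$ is a batch, and so is the square added by the single move $\mL$ after it. Two closing squares join the batch of the preceding move $\mL$.

Let $r_i$ be the largest size in the $i$-th batch. Every size in that batch is $r_i+O(1)$ or $r_i/2+O(1)$, where all implied constants are absolute. The description of the moves gives, for $i\ge2$,
\begin{equation} \label{eq:rec}
r_{i+1}=a_ir_i+r_{i-1}+O(1).
\end{equation}
Here $a_i=2$ if batch $i$ comes from $\mD\mU$, $a_i=3/2$ if batch $i+1$ is the square of size $x-2$, and $a_i=1$ otherwise. In particular, for large $N$ we have $1\le r_{i+1}/r_i\le4$ and $r_{i+2}\ge\frac32r_i$.

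Within a batch, the quotient of a larger by a smaller size has the form $(w+e)/w$, $(H+e)/(H-e)$ or $2H/(H\pm e)$, where $e\in\{1,2\}$ and $w,H\ge N$. These quotients tend to $1$ or $2$ as $N\to\infty$, uniformly in $w$ and $H$, and never equal their limits. So for large $N$ they are not in $\Gamma$.

Suppose then that, for infinitely many $N$, there are batches $i<i'$ and sizes $z,z'$ in them with $z'/z\in\Gamma$. The difference $k=i'-i$ is bounded. Passing to a subsequence, we may assume that $k$ and $\gamma=z'/z$ are constant, and that $i$ is either constant or tends to infinity.

\textbf{Case 1.} $i$ is constant. For large $N$ both batches are complete by the end of $(\mD\mL)^N$. Up to that point the sizes are $N,\,N+1,\,2N+1,\,3N+2,\dotsc$, the $j$-th being $F_jN+F_{j-1}$. Since $F_{i-1}/F_i\ne F_{i'-1}/F_{i'}$, the equation $z'=\gamma z$ holds for at most one $N$, a contradiction.

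\textbf{Case 2.} $i\to\infty$. By a diagonal argument we may assume that, for every integer $j\le k$, the ratio $r_{i+j}/r_{i+j-1}$ converges to some $\theta_j\in[1,4]$, and that for every integer $j<k$ the coefficient $a_{i+j}$ is eventually equal to some $b_j$. By~\eqref{eq:rec} we have $\theta_{j+1}=b_j+1/\theta_j$ for all $j<k$, so all $\theta_j$ exceed $1$. At most one $b_j$ is not an integer. Thus, for $j$ sufficiently negative, $\theta_j$ has the infinite simple continued fraction $[b_{j-1};b_{j-2},\dotsc]$ and is irrational. Since all $b_j$ are rational, $\theta_0$ is irrational too.

Using~\eqref{eq:rec} again, we see that $r_{i+k}/r_i$ tends to $\alpha+\beta/\theta_0$ for some positive rationals $\alpha$ and $\beta$. Hence $z'/z$ tends to an irrational number, which contradicts $z'/z=\gamma$.
\end{proof}

We have no control over the shape of the rectangle in Theorem~\ref{thm:unit}, and this shape changes with $M$. Lemma~\ref{lem:blocks}, on the other hand, needs the shapes to be fixed before the divisibility is chosen. We get round this by combining four copies of the rectangle so that the unknown shape cancels. For $t\in\N$ put
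\begin{equation} \label{eq:k}
k_1=1,\qquad k_2=5t+3,\qquad k_3=3t+1,\qquad k_4=4t+3.
\end{equation}
These numbers are distinct and satisfy $k_1^2+k_2^2=k_3^2+k_4^2$.

\begin{lemma} \label{lem:four}
For every $t\in\N$ there are $\lambda,\rho_1,\dotsc,\rho_9\in\Qp$ and non-zero linear forms $f_1,\dotsc,f_9$ in two variables, with non-negative rational coefficients, such that the following holds for all $w,h>0$. The square of side $\lambda(w+h)$ can be cut into four rectangles congruent to $k_iw\times k_ih$, $1\le i\le4$, and the nine rectangles $f_j(w,h)\times\rho_jf_j(w,h)$, $1\le j\le9$.
\end{lemma}

\begin{proof}
Put $c=5t+4$ and $\kappa=k_1^2+k_2^2$, so that $\kappa<c^2$. Given a $ku\times kv$ rectangle with $k<c$, attach on its right a rectangle of width $k(c-k)v/c$ and height $kv$. The total width is now
\[
y=ku+\frac{k(c-k)}{c}\,v=k(u+v)-\frac{k^2}{c}\,v.
\]
Attach a $y\times(cy/k)$ rectangle on top. This gives a column of width $y$ and height $kv+cy/k=c(u+v)$.

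Build such columns for $(k,u,v)=(k_1,w,h)$, $(k_2,w,h)$, $(k_3,h,w)$ and $(k_4,h,w)$, and place them side by side. All four have height $c(w+h)$, and their total width is
\[
(12t+8)(w+h)-\frac{\kappa h+\kappa w}{c}=\lambda(w+h),\qquad\text{where }\lambda=12t+8-\frac{\kappa}{c}>c.
\]
A $\lambda(w+h)\times(\lambda-c)(w+h)$ rectangle on top completes the square. The nine rectangles that we attached have the required form.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Fix $S$ and $d$. Choose $g\in\N$ with $g\N\subseteq S$; any large multiple of an element of $S$ will do. Let $\Delta=\Delta(d,4)$ be as in Lemma~\ref{lem:inflate}, and let $E$ be the finite set $\F\Delta\cap(0,1]$.

A \emph{stage} of side $s$ is a perfect squaring of $d$ copies of $[0,s]^2$, with all sizes in $S$, such that
\begin{enumerate}
\item[(i)] $s\Delta\subset g\N$, and
\item[(ii)] the squaring avoids $s\F\Delta$.
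\end{enumerate}
Condition (ii) reserves the sizes that will be needed to enlarge the stage. By (i), the side $s$ is rational.

Stages exist. Indeed, by Lemma~\ref{lem:blocks}, $d$ unit squares have a perfect squaring with rational sizes that avoids $E$. Scale it by an integer $s$ for which all its sizes and all elements of $\Delta$ become multiples of $g$.

\begin{lemma} \label{lem:step}
Suppose that $n\in S$ is not a size of a given stage of side $s$. Then this stage extends to a stage of side at least $2s$ that has $n$ as a size.
\end{lemma}

\begin{proof}
Put $A=s\F\Delta$, so that $A\subset g\N$. Choose an integer $B\ge s$ such that all multiples of $n$ greater than $B$ lie in $S$. The sizes of the given stage, which we call \emph{old}, are at most $B$.

\medskip
\textbf{Step 1.} \emph{Choosing the constants.} Take $t$ with $3t+1>B$, and let $k_i$, $\lambda$, $\rho_j$ and $f_j$ be as in~\eqref{eq:k} and Lemma~\ref{lem:four}. Let $\Gamma_1$ be given by Lemma~\ref{lem:blocks} for $\rho_1,\dotsc,\rho_9$ and the constant $4+|\Delta|$. Put
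\[
\Delta'=\Delta\bigl(1,\;4+|\Delta|+9|\Gamma_1|\bigr),
\]
and let $\Gamma$ be the set of all quotients of two elements of $\Delta\cup\Gamma_1\cup\Delta'\cup\{k_1,k_2,k_3,k_4\}$.

For $w,h\in\N$ write $x_j=f_j(nw,nh)$ and $u=\lambda n(w+h)$. We can choose $M$ such that, whenever $M$ divides $w$ and $h$,
\begin{enumerate}
\item[(a)] all elements of $x_1\Gamma_1,\dotsc,x_9\Gamma_1$ and of $u\Delta'$ are multiples of $g$ greater than $B$, and
\item[(b)] $|A\cap x_j\Gamma_1|\le|\Delta|$ for all $j$, and $|A\cap x\Delta'|\le|\Delta|$ for all $x\ge u$.
\end{enumerate}
Indeed, $u$ and the $x_j$ are fixed non-zero linear forms in $w,h$ with non-negative rational coefficients. So (a) holds if $M$ is sufficiently large and divisible, and (b) holds for large $M$ by Lemma~\ref{lem:fib}(b). Now apply Theorem~\ref{thm:unit} to $M$, $B$ and $\Gamma$. This gives a $w\times h$ rectangle squared by a set $Q$, and fixes $u$ and the $x_j$.

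\medskip
\textbf{Step 2.} \emph{A square containing the size $n$.} Cut a square $G$ of side $u$ as in Lemma~\ref{lem:four}, applied to $nw$ and $nh$. Its four rectangles similar to $w\times h$ are squared by the sets $nk_iQ$. These sets are pairwise disjoint, because $Q$ is $\Gamma$-free and the $k_i$ are distinct. Their union $Y$ contains $n$. All other elements of $Y$ are multiples of $n$ greater than $B$, so $Y\subset S$ and no element of $Y$ is old. Since each $nk_iQ$ is $\Gamma$-free, we also have
\begin{equation} \label{eq:four}
|Y\cap x(\Delta\cup\Gamma_1\cup\Delta')|\le4\qquad\text{for all }x>0.
\end{equation}

By (b), \eqref{eq:four} and the choice of $\Gamma_1$, the other nine rectangles have a perfect squaring that avoids $A\cup Y$ and whose set of sizes $Y'$ lies in $\bigcup_jx_j\Gamma_1$. Thus $|Y'|\le9|\Gamma_1|$, and by (a) the elements of $Y'$ belong to $S$ and are not old. So $Y\cup Y'$ squares $G$.

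\medskip
\textbf{Step 3.} \emph{Enlarging the stage and $G$ by the same factor.} Let $m$ be large. By~\eqref{eq:four} and Lemma~\ref{lem:inflate} with $Z=Y$, we can extend the $d$ squares of the stage to $d$ copies of $[0,sF_m]^2$, using distinct sizes from
\[
\bigcup_{1\le j<m}sF_j\Delta\ \setminus\ Y.
\]
These sizes lie in $A$. Hence they belong to $S$, they are not in $Y'$, and by (ii) they are not old.

Next, by (b) and~\eqref{eq:four}, the set $A\cup Y\cup Y'$ has at most $4+|\Delta|+9|\Gamma_1|$ elements in each $uF_j\Delta'$. So Lemma~\ref{lem:inflate} extends $G$ to a square $G'$ of side $uF_m$, using distinct sizes from
\[
\bigcup_{1\le j<m}uF_j\Delta'\ \setminus\ (A\cup Y\cup Y').
\]
By (a), these belong to $S$ and are not old. All sizes used so far are therefore distinct.

\medskip
\textbf{Step 4.} \emph{Assembling the new stage.} Put $s'=(s+u)F_m$ and take $d$ copies of $[0,s']^2$. Each of them has one of the enlarged squares of the stage in its lower left corner. Place $G'$ in the upper right corner of the first copy. What remains consists of $3d-1$ rectangles, all of whose sides equal $sF_m$ or $uF_m$. Their side ratios are rational and do not depend on $m$. Let $\Gamma_2$ be given by Lemma~\ref{lem:blocks} for these ratios and the constant $C=|\Delta|+|\Delta'|+|E|$, and put
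\[
Z=A\cup u\F\Delta'\cup s'E.
\]
As $\Gamma_2$ does not depend on $m$, we can now fix $m$ so large, and with $F_m$ so divisible, that $s'\ge2s$ and the following hold:
\begin{enumerate}
\item[(c)] all elements of $sF_m\Gamma_2$, $uF_m\Gamma_2$ and $s'\Delta$ are multiples of $g$ greater than $\max(s,u)$;
\item[(d)] $|Z\cap x\Gamma_2|\le C$ for $x=sF_m$ and for $x=uF_m$;
\item[(e)] $s'E$ is disjoint from $sF_j\Delta\cup uF_j\Delta'$ whenever $1\le j<m$.
\end{enumerate}
Here (d) follows from Lemma~\ref{lem:fib}(b). For (e), note that a common element would place $F_j/F_m$ in a finite set of rationals independent of $m$, which Lemma~\ref{lem:fib}(a) rules out for large $m$.

By (d), the remaining rectangles have a perfect squaring that avoids $Z$, with sizes in $sF_m\Gamma_2\cup uF_m\Gamma_2$. These sizes differ from those added in Step~3, which lie in $Z$. By (c), they belong to $S$ and exceed the old sizes and the sizes in $G$. We have thus obtained a perfect squaring of $d$ copies of $[0,s']^2$ with sizes in $S$, which extends the given stage and uses $n$.

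Condition (i) for $s'$ is part of (c). Since every size is at most $s'$, condition (ii) says that no size lies in $s'E$. This holds by (c) for the old sizes and those in $G$, by (e) for the sizes added in Step~3, and by the choice of $Z$ for those added in Step~4.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with any stage and apply Lemma~\ref{lem:step} repeatedly, each time to the least element of $S$ that has not yet been used. There always is such an element, as $S$ is infinite. No square is ever moved or subdivided once it belongs to a stage, and the sides of the stages tend to infinity. Hence their union is a perfect squaring of $d$ quadrants, and its set of sizes is $S$.
\end{proof}

Applying the construction with $d=1$ to a cofinite set, and stopping after finitely many steps, we obtain a statement about ordinary squared squares.

\begin{corollary}
For any two disjoint finite sets $X,X'\subset\N$, some square has a perfect squaring with integer sizes that uses every element of $X$ and no element of $X'$.
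\end{corollary}

\section{Concluding remarks}
\label{sec:remarks}

In Theorem~\ref{thm:main} it is not enough to assume that $S$ contains all multiples of one integer. For example, $2\N\cup\{1,3\}$ does not square the plane~\cite{berkoff}, and so it does not square four quadrants. Still, we used multiples of $n$ only because we obtained the surroundings of the size $n$ by scaling those of the size $1$. We expect that a density assumption would serve as well.

\begin{conjecture}
Every set $S\subseteq\N$ of asymptotic density $1$ squares the quadrant.
\end{conjecture}

Our construction starts from a corner of its own choosing. It does not handle a prescribed corner, because the proof of Theorem~\ref{thm:unit} adds squares on all four sides.

\begin{conjecture}
Every perfect squaring of a rectangle with integer sizes and more than one square occurs in the corner of a perfect squaring of the quadrant whose set of sizes is $\N$.
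\end{conjecture}

Finally, our tilings place some small squares extremely far from the origin. An area count shows that the first $n$ squares cannot all lie within distance $o(n^{3/2})$ of it. We do not know whether $\N$ squares the quadrant with the square of size $n$ at distance $O(n^{3/2})$, or even at a distance polynomial in $n$.

\end{document}
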